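\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

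\title[The Osgood threshold for a $(1+1)$-dimensional wave equation]{The Osgood threshold for wellposedness of a $(1+1)$-dimensional wave equation with quasilinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35L05, 35L20, 35A02; Secondary: 35Q61}
\keywords{Wave equation, nonlinear boundary condition, rough coefficients, Osgood condition, nonuniqueness}

\begin{abstract}
We study $V(x)u_{tt}-u_{xx}=0$ on the half-line with the boundary condition $u_x(0,t)=(f(u_t(0,t)))_t$, where $f$ is an increasing homeomorphism. Ohrem, Reichel and Schnaubelt proved wellposedness in $C^1$ for piecewise $C^1$ coefficients $V$. We extend their theorem to coefficients of locally bounded variation, and we construct global solutions of locally finite energy for every measurable $V$ between two positive constants. These solutions are unique, conserve energy and depend continuously on the data if, near $x=0$, $V$ is the sum of a BV function and a function with an Osgood modulus of continuity. The Osgood condition is optimal: for $f(s)=s^3$ and every non-Osgood modulus there is a coefficient with this modulus for which two different $C^1$-solutions have the same data.
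\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the problem
\begin{equation}\label{eq:IP}
\begin{cases}
V(x)u_{tt}(x,t)-u_{xx}(x,t)=0, & x>0,\ t>0,\\
u_x(0,t)=(f(u_t(0,t)))_t, & t>0,\\
u(x,0)=u_0(x),\quad u_t(x,0)=u_1(x), & x>0.
\end{cases}
\end{equation}
The equation is linear, but the boundary condition is quasilinear and degenerates at the zeros of $f'$. We determine how rough $V$ may be, in terms of its modulus of continuity, before this degeneracy destroys uniqueness.

\medskip

Problem \eqref{eq:IP} describes polarized traveling waves of Maxwell's equations in a layered dielectric whose nonlinear response is concentrated on the plane $x=0$, see \cite{ORS}. The function $u_t$ is the electric field, $V$ encodes the linear susceptibility, and $f(s)=s^3$ is the Kerr law. Breathers for cubic $f$ were found by Kohler and Reichel \cite{KR}.

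The initial value problem was solved by Ohrem, Reichel and Schnaubelt \cite[Theorem~1.1]{ORS}. They take an increasing homeomorphism $f$ and a piecewise $C^1$ coefficient with $V,V'\in L^\infty$, $\inf V>0$ and uniformly separated jumps. For $u_0\in C^1$ and $u_1\in C$ they obtain a unique global $C^1$-solution which depends continuously on the data. They also show that it is a weak solution and, for decaying data, that it conserves energy and momentum. We know of no result for \eqref{eq:IP} with rougher coefficients, and of none on the uniqueness of weak solutions.

\medskip

Our standing assumptions are
\begin{align}
&V\in L^\infty(0,\infty),\quad \operatorname{ess\,inf}V>0, \tag{A1}\label{A1}\\
&f\colon\R\to\R\ \text{is an increasing homeomorphism}. \tag{A2}\label{A2}
\end{align}
The data are taken from
\[
(u_0,u_1,v_0)\in\HH\coloneqq H^1_\loc([0,\infty))\times L^2_\loc([0,\infty))\times\R,
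\]
where $v_0$ prescribes $u_t(0,0)$. A \emph{modulus} is a continuous, concave, increasing function $\mu\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. We write $V\in C^\mu$ if $|V(x)-V(y)|\le C\mu(|x-y|)$, and call $\mu$ an \emph{Osgood modulus} if
\[
\int_0^1\frac{\mathrm dh}{\mu(h)}=\infty .
\]
A modulus that equals $h|\log h|^\gamma$ near $0$ is Osgood if and only if $\gamma\le1$. For uniqueness we need one of the following two conditions:
\begin{align}
&V\in BV(0,x_0)+C^\mu(0,x_0)\ \text{for some $x_0>0$ and some Osgood modulus $\mu$}, \tag{A3}\label{A3}\\
&f^{-1}\ \text{is locally Lipschitz continuous}. \tag{A4}\label{A4}
\end{align}
Condition \eqref{A3} does not restrict $V$ away from the boundary. With $F(s)=sf(s)-\int_0^sf$, the energy and the momentum are
\[
E(t)=\tfrac12\int_0^\infty(Vu_t^2+u_x^2)\der x+F(u_t(0,t)),\qquad
M(t)=\int_0^\infty Vu_t\der x+f(u_t(0,t)).
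\]

\begin{theorem}\label{thm:main}
Assume \eqref{A1} and \eqref{A2}.
\begin{enumerate}
\item[(a)] For all data in $\HH$, problem \eqref{eq:IP} has a global weak solution.
\item[(b)] If \eqref{A3} or \eqref{A4} holds, the weak solution is unique on every interval $[0,T]$. The map $t\mapsto(u(\cdot,t),u_t(\cdot,t),u_t(0,t))$ belongs to $C([0,T],\HH)$ and depends continuously on the data in this space. If $E(0)<\infty$, then $E$ is constant. If moreover $M(0)$ exists as an improper integral, then $M$ is constant.
\item[(c)] If $V\in BV_\loc([0,\infty))$, $u_0\in C^1([0,\infty))$, $u_1\in C([0,\infty))$ and $v_0=u_1(0)$, then $u\in C^1([0,\infty)^2)$ and the boundary condition holds pointwise. The map $(u_0,u_1)\mapsto u$ is continuous from $C^1\times C$ to $C^1$, all spaces carrying the topology of locally uniform convergence.
\end{enumerate}
\end{theorem}

The coefficients of \cite{ORS} belong to $BV_\loc$, so that (c) extends the main theorem of that paper, and (b) shows that its solutions are unique among weak solutions. We use the weak formulation of \cite{ORS}, restricted to locally finite energy.

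\begin{definition}[weak solution]\label{def:weak}
A function $u\in H^1_\loc([0,\infty)\times[0,T])$ is a weak solution on $[0,T]$ if $u_t,u_x\in L^\infty(0,T;L^2_\loc([0,\infty)))$, $u(\cdot,0)=u_0$, $u(0,\cdot)\in W^{1,1}(0,T)$, $f(u_t(0,\cdot))\in L^1(0,T)$, and
\begin{multline*}
\int_0^T\!\!\int_0^\infty(Vu_t\varphi_t-u_x\varphi_x)\der x\der t+\int_0^Tf(u_t(0,t))\varphi_t(0,t)\der t\\
+\int_0^\infty Vu_1\varphi(x,0)\der x+f(v_0)\varphi(0,0)=0
\end{multline*}
for all $\varphi\in C_c^\infty([0,\infty)\times[0,T))$. It is global if this holds for all $T>0$.
\end{definition}

One might expect \eqref{A3} to be superfluous, since the linear problem is wellposed under \eqref{A1} alone. This is false. Consider nonlinearities such as $f(s)=s^3$ for which
\begin{equation}
f(s)=|s|^{p-1}s\,f_0(s)\ \text{near $0$, with}\ p>1,\ f_0\in C^3,\ f_0(0)>0. \tag{A5}\label{A5}
\end{equation}

\begin{theorem}\label{thm:non}
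Assume \eqref{A2} and \eqref{A5}, and let $\mu$ be a modulus that is not Osgood. Then there are $V\in C^\mu([0,\infty))$ with $\frac14\le V\le4$, a time $T>0$, and data $u_0\in C^1$, $u_1\in C$, $v_0=u_1(0)$ with compactly supported $u_0',u_1$, for which \eqref{eq:IP} has two global weak solutions that do not coincide on $[0,\infty)\times[0,T]$. On this strip both solutions are $C^1$, satisfy the boundary condition pointwise, and conserve energy.
\end{theorem}

\begin{corollary}\label{cor:iff}
Assume \eqref{A2}.
\begin{enumerate}
\item[(a)] Let $f$ satisfy \eqref{A5} and let $\mu$ be a modulus. Weak solutions are unique for all data and all $V\in C^\mu$ satisfying \eqref{A1} if and only if $\mu$ is an Osgood modulus.
\item[(b)] Let $f$ be real analytic. Weak solutions are unique for all data and all $V$ satisfying \eqref{A1} if and only if $f'$ has no zero.
\end{enumerate}
\end{corollary}

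\begin{remark}
For the Kerr law, log-Lipschitz coefficients thus give a wellposed problem, whereas some coefficients that are H\"older continuous of every order below $1$ do not. The corollary concerns classes of coefficients. We do not characterize the individual $V$ for which uniqueness holds.
\end{remark}

Several of our tools have a history. Monotonicity of $f$ is already the source of uniqueness in \cite{ORS}. Smoothing a coefficient at a variable scale, and using resonant oscillations for counterexamples, go back to Colombini, De Giorgi and Spagnolo \cite{CDS}. In one-dimensional observability these ideas were developed by Castro and Zuazua \cite{CZ} and by Fanelli and Zuazua \cite{FZ}. Del Santo and Prizzi \cite{DP} found an Osgood threshold for backward uniqueness of parabolic equations. Their counterexample follows Pli\'s \cite{Pl} and, like ours, passes through infinitely many frequencies in finite time. Our coefficient is built by the double commutation method of Gel'fand and Levitan, see \cite{GT,BEKT}.

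The outline is as follows. Section~\ref{sec:change} rewrites \eqref{eq:IP} as a first order system, and Section~\ref{sec:linear} contains the linear estimates. Existence and uniqueness are shown in Section~\ref{sec:exuni}, and the proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:wp}. Theorem~\ref{thm:non} and Corollary~\ref{cor:iff} are proved in Section~\ref{sec:non}, using a computation given in Appendix~\ref{app}.

\section{A change of variables}\label{sec:change}

As in \cite{ORS} we use the travel time $z=\int_0^x\sqrt V$ as space variable, and we keep the names of all functions. This change is bi-Lipschitz and therefore preserves $BV$, $C^\mu$ and $H^1_\loc$. We put $\zeta=\sqrt V$, so that $\partial_x=\zeta\partial_z$, and $g=f^{-1}$.

\begin{definition}[wave]
A wave on $[0,T]$ is a pair $(U,P)\in H^1_\loc([0,\infty)\times[0,T])^2$ with first derivatives in $L^\infty(0,T;L^2_\loc([0,\infty)))$ such that
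\begin{equation}\label{eq:sys}
P_z=\zeta U_t,\qquad P_t=\zeta U_z .
\end{equation}
\end{definition}

Waves are locally $\frac12$-H\"older continuous, with constants controlled by these norms of the derivatives, and $t\mapsto(U,P)(\cdot,t)$ is weakly continuous in $H^1_\loc$. To given data we associate $P_0(x)=f(v_0)+\int_0^xVu_1$. The map $(u_0,u_1,v_0)\mapsto(u_0,P_0)$ is a homeomorphism from $\HH$ onto $(H^1_\loc)^2$.

\begin{lemma}\label{lem:reform}
A function $u$ is a weak solution on $[0,T]$ if and only if there is a wave $(u,P)$ with initial values $(u_0,P_0)$ and
\begin{equation}\label{eq:bc}
u(0,t)=u_0(0)+\int_0^tg(P(0,s))\der s\qquad(0\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
The second equation in \eqref{eq:sys} forces $P=P_0+\int_0^tu_x$, which we take as the definition of $P$. Write the test function as $\varphi=\int_t^T\phi\der s$ with $\phi\in C_c^\infty([0,\infty)\times[0,T))$. The identity in Definition~\ref{def:weak} becomes
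\[
\iint(Vu_t\phi+P\phi_x)\der x\der t+\int_0^T f(u_t(0,t))\phi(0,t)\der t=0 .
\]
This says precisely that $P_x=Vu_t$ and $P(0,t)=f(u_t(0,t))$.
\end{proof}

In particular $u(0,\cdot)\in C^1$, and $u_t(\cdot,t)=P_z(\cdot,t)/\zeta$ is defined for every $t$. We also call the pair $(u,P)$ a solution. Solutions can be restarted and concatenated at any time. With $\Psi(d)=\int_{f(0)}^dg\ge0$ we have $F=\Psi\circ f$ and
\begin{equation}\label{eq:EM}
E(t)=\tfrac12\int_0^\infty\Bigl(\zeta u_z^2+\frac{P_z^2}\zeta\Bigr)\der z+\Psi(P(0,t)),\qquad M(t)=\lim_{z\to\infty}P(z,t).
\end{equation}

\begin{remark}
The function $P$ solves a wave equation with the semilinear boundary condition $P_z/\zeta=g(P)$. It is thus a string attached to a nonlinear spring, known as the Lamb system \cite{Ko}. For the Kerr law the spring force $P^{1/3}$ is not Lipschitz.
\end{remark}

\section{Auxiliary results on the linear part}\label{sec:linear}

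In this section we assume \eqref{A1}.

\begin{lemma}\label{lem:lin}
\textup{(a)} A wave whose initial values vanish on $[z_1,z_2]$ vanishes for $z_1+t\le z\le z_2-t$. If $z_1=0$ and $(UP)(0,\cdot)=0$, it vanishes for $z\le z_2-t$.

\textup{(b)} For $U_0,P_0\in H^1_\loc$ and $b\in C^2([0,T])$ with $b(0)=U_0(0)$ there is a wave with initial values $(U_0,P_0)$ and $U(0,\cdot)=b$.
\end{lemma}

\begin{proof}
For (a), integrate $(\zeta U^2+P^2/\zeta)_t=2(UP)_z$ over the region up to time $t$, and use $2|UP|\le\zeta U^2+P^2/\zeta$. For compactly supported data, (b) is the standard energy theory for the Dirichlet problem $\zeta U_{tt}=(\zeta U_z)_z$ with $U_t(\cdot,0)=P_0'/\zeta$, together with $P=P_0+\int_0^t\zeta U_z$. The general case follows from (a) by exhaustion.
\end{proof}

The next lemma replaces the Riemann invariants when $\zeta$ is rough.

\begin{lemma}\label{lem:char}
Let $(U,P)$ be a wave on $[0,T]$ and $R>0$. There is a constant $C_*$ with the following property. Let $\ell\subset[0,R]\times[0,T]$ be a segment with $\mathrm dz/\mathrm dt=\pm1$, let $J$ be the interior of its projection onto the $z$-axis, and let $\tilde\zeta\in BV(J)$. Then the values of $P\mp\tilde\zeta U$ at the endpoints of $\ell$ differ by at most
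\[
\Var_J(\tilde\zeta)\,\sup_\ell|U|+C_*\|\zeta-\tilde\zeta\|_{L^2(J)} .
\]
Here $\tilde\zeta$ is evaluated by its limits from within $J$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\ell$ stays away from $t=0$ and $t=T$, and we may mollify the wave in $t$. Then $U_t$ and $P_t$ are continuous. By \eqref{eq:sys}, $U$ and $P$ are Lipschitz along $\ell$, and their derivatives along $\ell$ satisfy $\dot U=U_t\pm U_z$ and $\dot P=\pm\zeta\dot U$ a.e. The increment of $P\mp\tilde\zeta U$ is therefore
\[
\pm\int_\ell(\zeta-\tilde\zeta)\dot U\der t\mp\int_\ell U\der\tilde\zeta .
\]
It remains to bound $\dot U$ in $L^2(\ell)$. The density $e=\frac\zeta2(U_t^2+U_z^2)$ satisfies $e_t=(U_tP_t)_z$. Multiply by a cutoff in $z$ that equals $1$ on $[0,R]$ and vanishes beyond $R+1$, and integrate over the region to the right of $\ell$. Up to sign, $\ell$ contributes $\frac12\int_\ell\zeta\dot U^2\der t$. All other terms are bounded by $C(1+T)\operatorname{ess\,sup}_t\int_0^{R+1}e\der z$, uniformly in the mollification.
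\end{proof}

\begin{lemma}\label{lem:BV}
Let $\zeta\in BV(0,R)$ and $\Delta_R=\{z,t\ge0,\ z+t\le R\}$. There is $C_R$ such that every wave on $[0,R]$ satisfies
\[
\sup_{\Delta_R}(|U|+|P|)\le C_R\Bigl(\sup_{[0,R]}(|U|+|P|)(\cdot,0)+\sup_{[0,R]}|U(0,\cdot)|\Bigr).
\]
\end{lemma}

\begin{proof}
Given $\eps>0$, choose a finite set $S\ni0$ containing the large jumps of $\zeta$, and $\tau>0$ smaller than the distances within $S$, such that $|\mathrm d\zeta|(J\setminus S)\le\eps$ for all intervals $J\subset(0,R)$ with $|J|\le\tau$. Let $N$ be the supremum of $|U|+|P|$ on the layer $\Delta_R\cap\{t_0\le t\le t_0+\tau\}$. Let $D$ be its supremum on the bottom of the layer plus $\sup|U(0,\cdot)|$. We use Lemma~\ref{lem:char} with $\tilde\zeta=\zeta$. The constants $C$ depend only on the bounds in \eqref{A1}.

If $z\in S\setminus\{0\}$, both backward characteristics from $(z,t)$ reach the bottom without crossing $S$. Hence $|P\pm\zeta(z\pm)U|\le CD+\eps N$. At $z=0$ we have one of these estimates, and $|U|\le D$. So $|U|+|P|\le C(D+\eps N)$ whenever $z\in S$. From any other point we follow both backward characteristics until they meet the bottom or $S$, and obtain $N\le C(D+\eps N)$. For small $\eps$ this gives $N\le 2CD$. Finitely many layers cover $\Delta_R$.
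\end{proof}

\section{Existence and uniqueness}\label{sec:exuni}

From now on we assume \eqref{A1} and \eqref{A2}.

\begin{lemma}\label{lem:ex}
If $E(0)<\infty$, there is a global solution with $E(t)\le E(0)$ for all $t$.
\end{lemma}

\begin{proof}
Let $(\varphi_j)$ be orthonormal in $L^2(\mathrm dz/\zeta)$ with dense span in $H^1(0,\infty)$. By Peano's theorem there is $P^k=P_0+\sum_{j\le k}\alpha_j(t)\varphi_j$ with
\[
\int_0^\infty(P^k_{tt}\varphi+P^k_z\varphi_z)\frac{\mathrm dz}\zeta+g(P^k(0,t))\varphi(0)=0\qquad(\varphi=\varphi_1,\dots,\varphi_k),
\]
such that $P^k(\cdot,0)=P_0$ and $P^k_t(\cdot,0)$ is the orthogonal projection of $\zeta u_{0,z}$. The quantity $\frac12\int((P^k_t)^2+(P^k_z)^2)\der z/\zeta+\Psi(P^k(0,t))$ is constant and at most $E(0)$. So $P^k$ is global, and a subsequence converges to some $P$ locally uniformly, with weak-$*$ convergence of the derivatives in $L^\infty L^2$. Put $u=u_0+\int_0^tP_z/\zeta$. Integrating the Galerkin equations in time and passing to the limit, we get
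\[
\int_0^\infty\Bigl(\Bigl(\frac{P_t}\zeta-u_{0,z}\Bigr)\varphi+(u-u_0)\varphi_z\Bigr)\der z+\varphi(0)\int_0^tg(P(0,s))\der s=0
\]
for a.e.\ $t$ and all $\varphi\in H^1(0,\infty)$. This means that $P_t=\zeta u_z$ and that \eqref{eq:bc} holds. The energy inequality follows for a.e.\ $t$ by lower semicontinuity, and then for all $t$ by weak continuity.
\end{proof}

\begin{remark}[reduction to compact support]\label{rem:cut}
Let $R,T>0$ and let $\eta$ be a smooth cutoff with $\eta=1$ on $[0,R+T]$. By Lemma~\ref{lem:lin} there is a wave with initial values $(1-\eta)(u_0,P_0)$ that vanishes on $[0,R]\times[0,T]$. Adding it maps the solutions on $[0,T]$ with data $\eta(u_0,P_0)$ bijectively onto those with data $(u_0,P_0)$, and does not change them for $z\le R$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Lemma~\ref{lem:ex} and Remark~\ref{rem:cut} give a solution on $[0,1]$ for all data. We restart it at the times $1,2,\dots$.
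\end{proof}

For the rest of this section, $(U,P)$ is the difference of two solutions on $[0,T]$ with the same data. It vanishes for $z\ge t$ by Lemma~\ref{lem:lin}. By \eqref{eq:bc} and \eqref{A2},
\begin{equation}\label{eq:sign}
U(0,\cdot)\in C^1,\qquad \operatorname{sign}U_t(0,t)=\operatorname{sign}P(0,t).
\end{equation}

\begin{proposition}\label{prop:osgood}
If \eqref{A3} holds, then $(U,P)=0$.
\end{proposition}

\begin{proof}
Since we can restart, it suffices to show this for $t\le\min\{T,T_0\}$, with some $T_0>0$ depending only on $V$. The constants $C$ depend only on the bounds in \eqref{A1}.

\medskip\noindent\textbf{Step 1: Smoothing the coefficient.}
Write $V=V_1+V_2$ as in \eqref{A3}. After multiplying $\mu$ by a constant we have $|V_2(z)-V_2(z')|\le\mu(|z-z'|)$. Let $\eps>0$, and choose $T_0$ so small that the decomposition holds on $(0,3T_0)$ and $V_1$ has variation at most $\eps$ there. For small $h>0$ set
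\[
\tilde\zeta(z)=\Bigl(V_1(z)+\frac1h\int_z^{z+h}V_2\Bigr)^{1/2},\qquad \tau(h)=\frac{\eps h}{\mu(h)} .
\]
Then $\frac12\zeta\le\tilde\zeta\le2\zeta$, and on each interval $J\subset(0,2T_0)$ with $|J|\le\tau(h)$,
\[
\Var_J(\tilde\zeta)\le C\eps,\qquad\|\zeta-\tilde\zeta\|_{L^2(J)}\le C\mu(h)\sqrt{\tau(h)}\le\sqrt h .
\]

\medskip\noindent\textbf{Step 2: One time step.}
Let $N(t)$ be the supremum of $|U|+|P|$ up to time $t$. Let $t_0<t_1\le\min\{t_0+\tau(h),T,T_0\}$, and put $D=N(t_0)+\eps N(t_1)+C_*\sqrt h$ with $C_*$ from Lemma~\ref{lem:char} for $R=2T_0$. Following the left-moving characteristics back to time $t_0$, we find
\begin{equation}\label{eq:left}
|P+\tilde\zeta(z+)U|\le CD\qquad\text{on }[0,T_0]\times[t_0,t_1].
\end{equation}
Hence $U(0,t)$ and $P(0,t)$ have opposite signs whenever $|U(0,t)|$ exceeds a fixed multiple of $D$. By \eqref{eq:sign}, $|U(0,\cdot)|$ decreases at such times. Since $|U(0,t_0)|\le D$, it follows that $|U(0,t)|\le CD$ on $[t_0,t_1]$, and then $|P(0,t)|\le CD$ by \eqref{eq:left}.

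Each right-moving characteristic, followed backwards, meets $t=t_0$ or $z=0$. So $|P-\tilde\zeta(z-)U|\le CD$ as well, and altogether $N(t_1)\le CD$. We fix $\eps$ with $C\eps\le\frac12$ and obtain
\begin{equation}\label{eq:step}
N(t_1)\le C_1\bigl(N(t_0)+\sqrt h\bigr),
\end{equation}
where $C_1\ge1$ is independent of $h$, $t_0$ and $t_1$.

\medskip\noindent\textbf{Step 3: Iteration.}
Let $h_j=(2C_1)^{-2j}$ with $j$ large. By \eqref{eq:step}, a bound $N\le\sqrt{h_j}$ implies $N\le\sqrt{h_{j-1}}$ for a further time $\tau(h_j)$. Since $N(0)=0$, we may start at any index $n$. Thus $N(t)\le\sqrt{h_k}$ for all $t\le\min\{T,T_0,\sum_{j=k+1}^n\tau(h_j)\}$. By concavity $h/\mu(h)$ is nondecreasing, so that
\[
\int_{h_{j+1}}^{h_j}\frac{\mathrm dh}{\mu(h)}\le\frac{2\log(2C_1)}\eps\,\tau(h_j).
\]
The Osgood condition gives $\sum_j\tau(h_j)=\infty$. Letting $n\to\infty$ and then $k\to\infty$, we get $N(\min\{T,T_0\})=0$.
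\end{proof}

\begin{proposition}\label{prop:lip}
If \eqref{A4} holds, then $(U,P)=0$.
\end{proposition}

\begin{proof}
Extend $(U,P)$ by zero to $t<0$. Let $T'<T$, and let $\eta(t)$ be a smooth cutoff that equals $1$ for $t\le T'$ and vanishes near $T$. Put $\Pi=\eta P$, $k=\eta U_t(0,\cdot)$ and $G=2\eta'P_t+\eta''P$. By \eqref{eq:sys}, the Laplace transforms in $t$ satisfy
\[
\int_0^\infty(s^2\hat\Pi\bar\varphi+\hat\Pi_z\bar\varphi_z)\frac{\mathrm dz}\zeta+\hat k\,\bar\varphi(0)=\int_0^\infty\hat G\bar\varphi\,\frac{\mathrm dz}\zeta\qquad(\varphi\in H^1((0,\infty),\C)).
\]
Let $\Re s=\lambda\ge1$ and $N^2=\int(|s\hat\Pi|^2+|\hat\Pi_z|^2)\der z/\zeta$. The trace inequality gives $|s||\hat\Pi(0)|^2\le CN^2$. Choosing $\varphi=s\hat\Pi$ and taking real parts, we get $\lambda N\le C(|s|^{1/2}|\hat k|+\|\hat G\|_2)$. Hence $\lambda|\hat\Pi(0)|\le C(|\hat k|+\|\hat G\|_2)$, and Plancherel's theorem yields
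\[
\lambda\|\ee^{-\lambda t}\Pi(0,\cdot)\|_2\le C\|\ee^{-\lambda t}k\|_2+C\ee^{-\lambda T'} .
\]
By \eqref{A4} we have $|k|\le C|\Pi(0,\cdot)|$, so the first term on the right is absorbed for large $\lambda$. Letting $\lambda\to\infty$ shows that $P(0,t)=0$ for $t<T'$. Now apply Lemma~\ref{lem:lin}(a).
\end{proof}

\section{Energy, momentum, and wellposedness}\label{sec:wp}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Uniqueness was shown in Propositions~\ref{prop:osgood} and~\ref{prop:lip}.

\medskip\noindent\textbf{Part 1: Conservation laws.}
Let $E(0)<\infty$. By uniqueness and Lemma~\ref{lem:ex}, $E(T)\le E(0)$ for all $T$. The reversed pair $(u,-P)(\cdot,T-t)$ is a solution for the nonlinearity $-f(-s)$, which satisfies the same assumptions, and it has the same energy. Hence also $E(0)\le E(T)$. Next, $P(\cdot,t)-P_0=\int_0^tP_t$ belongs to $H^1(0,\infty)$ and so tends to $0$ at infinity. By \eqref{eq:EM}, momentum is conserved.

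\medskip\noindent\textbf{Part 2: Continuity.}
By Remark~\ref{rem:cut} it suffices to consider data $(u_0^n,P_0^n)\to(u_0,P_0)$ in $H^1$ with a common compact support. On $[0,T]$ the solutions then have bounded energy and a common compact support. So every subsequence has a further subsequence that converges uniformly. The limit is a wave satisfying \eqref{eq:bc}, and equals $(u,P)$ by uniqueness.

If $t_n\to t$, it follows that $(u^n,P^n)(\cdot,t_n)\to(u,P)(\cdot,t)$ uniformly and weakly in $H^1$. The energies converge by Part~1, and so do the terms $\Psi(P^n(0,t_n))$. By \eqref{eq:EM} the convergence is strong in $H^1$. For a constant sequence of data this is continuity in time. In general it is convergence in $C([0,T],\HH)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Here \eqref{A3} holds. Let $(u,P)$ be the solution and $b=u(0,\cdot)$. Then $b'$ is continuous and $b'(0)=u_1(0)$. Approximate the initial values $(u_1,u_{0,x})$ and the boundary values $b'$ locally uniformly by smooth compatible functions. By Lemmas~\ref{lem:lin} and~\ref{lem:BV}, the corresponding waves converge locally uniformly to a continuous pair $(v,w)$. It solves
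\begin{equation}\label{eq:vw}
(\zeta v)_t=w_z,\qquad(w/\zeta)_t=v_z
\end{equation}
in the sense of distributions. Hence $(u_0+\int_0^tv,\,P_0+\int_0^tw)$ is a wave. It has the same initial values as $(u,P)$, and its first component equals $b$ at $z=0$. By Lemma~\ref{lem:lin}(a) it equals $(u,P)$. Thus $u_t=v$ and $u_x=P_t=w$ are continuous, and $f(u_t(0,t))=P(0,t)$ has the derivative $u_x(0,t)$.

If the data converge in $C^1\times C$, then $b'=g(P(0,\cdot))$ converges locally uniformly by (b). The estimate of Lemma~\ref{lem:BV} carries over to differences of the pairs $(v,w)$. So $(u_t,u_x)$ converges locally uniformly, too.
\end{proof}

\section{Nonuniqueness below the Osgood threshold}\label{sec:non}

In this section $f$ and $\mu$ are as in Theorem~\ref{thm:non}. We first build a medium that acts on the boundary like a homogeneous string together with infinitely many oscillators. Since $f'(0)=0$, a solution can supply a small and rapidly varying boundary mass $a=f'(u_t(0,t))$. We choose this mass so that it amplifies a perturbation in one oscillator after another.

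\subsection{Frequencies and couplings}
Let $\eps\le10^{-3}$ be a small absolute constant, to be fixed in Subsection~\ref{ss:cascade}, and put
\[
K=\eps^{-4},\qquad\omega_n=\exp(K^n).
\]
We claim that there are $c_n>0$ with
\begin{equation}\label{eq:cn}
c_n\le\omega_n\mu(1/\omega_n),\qquad\frac K2\le\frac{c_{n+1}}{c_n}\le2K,\qquad\sum_n\frac{K^n}{c_n}<\infty .
\end{equation}
Indeed, let $\kappa_n=K^n/(\omega_n\mu(1/\omega_n))$. As $h/\mu(h)$ is nondecreasing,
\[
(1-K^{-1})\kappa_n\le\int_{1/\omega_n}^{1/\omega_{n-1}}\frac{\mathrm dh}{\mu(h)} .
\]
So $(\kappa_n)$ is summable, and $c_n=K^n/\sum_{m\ge1}2^{-|n-m|}\kappa_m$ satisfies \eqref{eq:cn}.

We only use indices $n\ge n_0$, with $n_0$ sufficiently large. Constants $C$ and the symbols $O$ and $o$ (for $n\to\infty$) may depend on $\eps,f,\mu$, but not on $n_0$. We will often use that $c_n\to\infty$, $\log c_n=O(n)$, $\sum_{m\le n}c_m\le2c_n$ and $\sum_{m\ge n}c_m/\omega_m\le2c_n/\omega_n$. In particular every power of $c_n$ is $o(\omega_{n-1})$.

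Let $T\le1$ and $0<\alpha<1$, and let $y\in C^\alpha((-\infty,T])$ vanish for $t\le-1$. For $\omega\ge1$ the function $y_\omega(t)=\int_0^\infty\ee^{\ii\omega s}y(t-s)\der s$ satisfies
\begin{equation}\label{eq:osc}
\|y_\omega\|_{C^\alpha}\le C\|y\|_{C^\alpha},\qquad\|y_\omega\|_\infty\le C\omega^{-\alpha}\|y\|_{C^\alpha}.
\end{equation}
The second bound follows by shifting $s$ by $\pi/\omega$ and averaging the two integrals. By interpolation, the series
\[
(\KK y)(t)=\sum_{n\ge n_0}c_n\int_{-\infty}^t\cos(\omega_n(t-s))\,y(s)\der s
\]
converges in $C^{\alpha/2}$. If also $y'\in C^\alpha$, then $(\KK y)'=\KK y'$.

\subsection{The coefficient}
Let $X^\alpha$ be the space of continuous pairs $(v,w)$ on $[0,1]\times(-\infty,T]$ that vanish for $t\le-1$ and have finite norm $\sup_z\|(v,w)(z,\cdot)\|_{C^\alpha}$.

\begin{proposition}\label{prop:medium}
There is $\zeta\in C^\mu([0,1])$ with $\frac12\le\zeta\le2$ and the following property, for all $T\le1$ and $\alpha\in(0,1)$. To every solution $(v,w)\in X^\alpha$ of $v_t=w_z$, $w_t=v_z$ there corresponds a continuous solution $(\tilde v,\tilde w)$ of \eqref{eq:vw} with
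\[
\tilde v(0,\cdot)=v(0,\cdot),\qquad\tilde w(0,\cdot)=w(0,\cdot)-\KK v(0,\cdot).
\]
If $(v,w)(z,\cdot)$ vanishes up to some time, then $(\tilde v,\tilde w)(z,\cdot)$ vanishes up to that time.
\end{proposition}

\begin{proof}
\textbf{Step 1: Construction of $\zeta$.}
Let $\zeta_{n_0-1}=1$. Given $\zeta_{n-1}$, we apply Lemma~\ref{lem:darboux} with $\zeta=\zeta_{n-1}$, $\omega=\omega_n$ and $c=c_n$, and put $\zeta_n=\zeta_{n-1}G_n^2$ with $G_n=A/B$. We show by induction that $\frac12\le\zeta_n\le2$ and $\|\zeta_n\|_{C^2}\le\omega_n^2$.

In the notation of that lemma, $\mathcal E=\phi^2/\zeta+\zeta\psi^2$ satisfies
\[
\Bigl(\mathcal E+\frac{\zeta'}{\omega\zeta}\phi\psi\Bigr)'=\frac1\omega\Bigl(\frac{\zeta'}\zeta\Bigr)'\phi\psi,\qquad|\phi\psi|\le\tfrac12\mathcal E,\qquad\mathcal E(0)=1 .
\]
Since $\|\zeta'/\zeta\|_{C^1}=O(\omega_{n-1}^4)=o(\omega_n)$, Gronwall's inequality gives $\mathcal E\le2$ on $[0,1]$. Hence $|\phi|,|\psi|\le2$. The first derivatives of $A$ and $B$ are then $O(c_n)$, and the second derivatives are $O(c_n\omega_n)$. Using $B\ge1$, $A-B=c\phi\psi/\omega$ and $G_n'=(A'-G_nB')/B$, we obtain
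\begin{equation}\label{eq:G}
|G_n-1|\le c_n/\omega_n,\qquad|G_n'|\le Cc_n,\qquad|G_n''|\le Cc_n\omega_n .
\end{equation}
This closes the induction, and $\zeta_n$ converges uniformly to some $\zeta$. Moreover,
\[
|\log\zeta(z+h)-\log\zeta(z)|\le C\sum_{m\ge n_0}c_m\min\{h,1/\omega_m\}.
\]
For $1/\omega_{n+1}\le h<1/\omega_n$ the sum is at most $2c_nh+2c_{n+1}/\omega_{n+1}$. This is at most $4\mu(h)$ by \eqref{eq:cn} and concavity. For $h\ge1/\omega_{n_0}$ the sum is at most $2c_{n_0}/\omega_{n_0}\le2\mu(h)$. Thus $\zeta\in C^\mu$.

\medskip\noindent\textbf{Step 2: Transformation of solutions.}
Starting from $(v,w)$, Lemma~\ref{lem:darboux} successively yields solutions $(v_n,w_n)$ for the coefficients $\zeta_n$. By \eqref{eq:osc} and \eqref{eq:G}, the $n$-th step increases the $X^\alpha$-norm by at most a factor $Cc_n$. It changes the solution in the supremum norm by at most $Cc_n\omega_n^{-\alpha}$ times the previous $X^\alpha$-norm. The norms thus grow at most like $\exp(O(n^2))$, while $\omega_n^{-\alpha}=\exp(-\alpha K^n)$. So $(v_n,w_n)$ converges uniformly, and the limit has the stated properties by Lemma~\ref{lem:darboux}.
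\end{proof}

\subsection{A cascade of resonances}\label{ss:cascade}

\begin{proposition}\label{prop:cascade}
There are $T\in(0,1]$, $\alpha\in(0,1)$ and functions $q,b$ on $(-\infty,T]$, vanishing for $t\le0$, such that $b\not\equiv0$, the functions $q$, $(f\circ q)'$ and $b'$ belong to $C^\alpha$, and
\begin{equation}\label{eq:target}
f(q+b')=f(q)-b-\KK b .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: A periodic profile.}
For $|\sigma|\le1$ let $\Gamma(\theta,\sigma)=3+\sin2\theta-\sigma\cos\theta\in[1,5]$. Let $\Xi(\theta,\sigma)$ be the $2\pi$-periodic solution of
\[
\partial_\theta\Xi=-\eps\Gamma\,(\Xi+\cos\theta).
\]
It is smooth, and it is a weighted mean of values of $-\cos$. Hence $|\Xi|\le1$ and $|\partial_\theta\Xi|\le10\eps$. Let $\langle\cdot\rangle$ denote the mean over $\theta$. Then
\[
\langle\Gamma\rangle=3,\qquad\langle\Gamma\cos\theta\rangle=-\tfrac\sigma2,\qquad\langle\Gamma\sin\theta\rangle=0,\qquad\langle\Gamma\cos\theta\sin\theta\rangle=\tfrac14 .
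\]
The equation gives $\langle\Gamma(\Xi+\cos\theta)\rangle=0$ and $\lambda(\sigma)\coloneqq\langle\Xi\cos\theta\rangle=\eps\langle\Gamma(\Xi+\cos\theta)\sin\theta\rangle$. With an absolute constant $C_0$ we conclude that
\begin{equation}\label{eq:profile}
|\Xi-\sigma/6|\le C_0\eps,\qquad|\lambda-\eps/4|\le C_0\eps^2 .
\end{equation}
We now fix $\eps$ such that $(C_0+4)\eps\le10^{-3}$.

\medskip\noindent\textbf{Step 2: Approximate problems.}
Let $\beta=1/(p-1)$ and $\delta_n=\omega_n^{-\beta-2}$. By \eqref{A5}, for small $a>0$ the equation $f'(q)=a$ has a solution $q=\Phi(a^\beta)>0$, where $\Phi\in C^2$ and $\Phi(0)=0<\Phi'(0)$. Fix $N>n_0$. For $b\in\R$ and $\chi_{n_0},\dots,\chi_N\in\C$ we consider the system
\begin{equation}\label{eq:ode}
b'=g(f(q)-Y)-q,\qquad\chi_m'=\ii\omega_m\chi_m+c_mb,\qquad Y=b+\sum_m\Re\chi_m,
\end{equation}
with $q=\Phi(a^\beta)$ and a control $a$. All estimates below are uniform in $N$.

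The derivative $b'$ has the sign of $-Y$. Moreover, $f(q)$ is comparable to $a^{\beta+1}$, and $g''=O(a^{-\beta-2})$ on $[\frac12f(q),2f(q)]$. Hence
\begin{equation}\label{eq:lin}
b'=-Y/a+O(|Y|)\qquad\text{if }1/a=O(\omega_n)\text{ and }Y=O(\delta_n).
\end{equation}
The function $\xi_m=\chi_m-\ii c_mb/\omega_m$ solves $\xi_m'=\ii\omega_m\xi_m-\ii c_mb'/\omega_m$. Together with \eqref{eq:ode} this shows that on any time interval
\begin{equation}\label{eq:modes}
|\chi_m|\ \text{ changes by at most }\ \min\Bigl\{c_m\int|b|,\ \frac{c_m}{\omega_m}\Bigl(2\sup|b|+\int|b'|\Bigr)\Bigr\}.
\end{equation}
Write
\[
\chi_n=r_n\ee^{\ii\theta_n},\qquad L_n=\sum_{m<n}r_m,\qquad H_n=\sum_{m>n}r_m,\qquad a_n=\frac1{\eps\omega_n\Gamma(\theta_n,\cos\omega_{n-1}t)} .
\]
We run through stages $n=N,N-1,\dots,n_0$. Stage $n$ starts at a time $s_n$, uses the feedback $a=a_n$, and ends at the first time $t_n$ with $r_n=\delta_n$. For $n>n_0$ it is followed by a transition that lasts until $s_{n-1}=t_n+1/\omega_{n-1}$ and uses
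\[
a=(1-\eta)a_n+\eta a_{n-1},\qquad\eta=\eta_0(\omega_{n-1}(t-t_n)).
\]
Here $\eta_0\colon[0,1]\to[0,1]$ is a fixed smooth function that equals $0$ near $0$ and $1$ near $1$. We start at $s_N=0$ with $\chi_N=\delta_{N+1}$ and all other unknowns zero. Steps 3--5 show by downward induction that the procedure is well defined and that
\begin{equation}\label{eq:entry}
L_n\le\eps^2r_n,\qquad|b|+H_n\le Kr_n,\qquad\delta_{n+1}/K\le r_n\le\delta_{n+1}\qquad\text{at }t=s_n .
\end{equation}
This is clear for $n=N$.

\medskip\noindent\textbf{Step 3: Amplification.}
Assume \eqref{eq:entry}. We drop the index $n$ from $r,\theta,L,H,c,\omega$, and put $\sigma=\cos\omega_{n-1}t$ and $\gamma=1/a_n\in[\eps\omega,5\eps\omega]$. Consider the maximal interval, starting at $s_n$, on which
\begin{equation}\label{eq:boot}
L<3\eps^2r,\qquad|b|+H<4Kr,\qquad r<\delta_n,\qquad t<s_n+1 .
\end{equation}
On this interval, \eqref{eq:ode} and \eqref{eq:lin} give
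\[
r'=cb\cos\theta,\qquad\theta'=\omega-c\,\frac br\sin\theta=\omega+O(c),\qquad b'=-\gamma Y+O(r).
\]
The high modes contribute a derivative to $Y$. Indeed, $\sum_{m>n}\Re\chi_m=Q'$ with $Q=\sum_{m>n}\Im\chi_m/\omega_m=O(r/\omega_{n+1})$. Let $y=\sum_{m<n}\Re\chi_m$ and $d=b/r-\Xi(\theta,\sigma)$. The equation for $\Xi$ yields
\[
d'=-\gamma\Bigl(d+\frac yr+\frac{Q'}r\Bigr)+O(\omega_{n-1}).
\]
Both $\gamma^2Q/r$ and $(\gamma/r)'Q$ are $O(\omega^2/\omega_{n+1})$. So $\tilde d=d+\gamma Q/r$ satisfies $\tilde d'=-\gamma(\tilde d+y/r)+O(\omega_{n-1})$. Since $|y|<3\eps^2r$ and $|d(s_n)|\le K+1$, variation of constants gives
\begin{equation}\label{eq:slave}
|d(t)|\le4\eps^2+(K+1)\ee^{-\eps\omega(t-s_n)} .
\end{equation}
The last term has integral $O(1/\omega)$. Write $\Xi\cos\theta=\lambda(\sigma)+\partial_\theta W(\theta,\sigma)$ with $W$ smooth and periodic in $\theta$. Then
\[
(\log r)'=c(\lambda+d\cos\theta)+\frac c\omega\,\frac{\mathrm d}{\mathrm dt}W(\theta,\sigma)+O\Bigl(\frac{c\,\omega_{n-1}}\omega\Bigr).
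\]
Integrating and using \eqref{eq:profile} and \eqref{eq:slave}, we obtain
\begin{equation}\label{eq:growth}
\tfrac12\ee^{\eps c(t-t')/5}\le\frac{r(t)}{r(t')}\le2\ee^{\eps c(t-t')/3}\qquad(s_n\le t'\le t).
\end{equation}
In particular $r(t')\le2r(t)$, and
\begin{equation}\label{eq:R}
R(t)\coloneqq\int_{s_n}^tr\le\frac{10\,r(t)}{\eps c},\qquad\int_{s_n}^t|b|\le2R(t)+O\Bigl(\frac{r(t)}\omega\Bigr).
\end{equation}
We apply the first bound in \eqref{eq:modes} to $m<n$, with $\sum_{m<n}c_m\le4c/K$. We apply the second one to $m>n$, with $b'=O(\omega r)$. This gives
\begin{align}
L(t)&\le L(s_n)+\Bigl(\frac{80}{K\eps}+o(1)\Bigr)r(t)\le\tfrac52\eps^2r(t),\notag\\
H(t)&\le H(s_n)+o(1)\,r(t)\le(2K+1)r(t).\label{eq:H}
\end{align}
Also $|b|\le(K+3)r$ by \eqref{eq:slave}, and $r\ge r(s_n)/2$. So the first two conditions in \eqref{eq:boot} cannot fail. By \eqref{eq:growth} and \eqref{eq:cn}, the length of the interval is at most
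\begin{equation}\label{eq:time}
\frac5{\eps c}\log\frac{2K\delta_n}{\delta_{n+1}}=O\Bigl(\frac{K^n}{c_n}\Bigr)=o(1).
\end{equation}
Hence the interval ends at a time $t_n$ with $r(t_n)=\delta_n$.

\medskip\noindent\textbf{Step 4: Transfer to the next oscillator.}
Let $n>n_0$ and $R=R(t_n)$. At time $s_n$ all unknowns are $O(\delta_{n+1})=o(\delta_n)$. So \eqref{eq:growth} implies $c(t_n-s_n)\to\infty$ and $R\ge\delta_n/(\eps c)$. By \eqref{eq:slave} and \eqref{eq:H},
\begin{equation}\label{eq:exit1}
|b(t_n)|\le2\delta_n,\qquad\sum_mr_m(t_n)\le\tfrac32\delta_n,\qquad r_{n-1}(t_n)\le\tfrac12\delta_n .
\end{equation}
Since $r'=O(cr)$, an integration by parts shows that
\[
\int_{s_n}^{t_n}\sigma^2r=\frac R2+O\Bigl(\frac{cR}{\omega_{n-1}}\Bigr)=\Bigl(\frac12+o(1)\Bigr)R .
\]
With \eqref{eq:profile} and \eqref{eq:slave} we get $\int_{s_n}^{t_n}\sigma b\ge R/13$. Now
\[
\Re\bigl(\ee^{-\ii\omega_{n-1}t}\chi_{n-1}\bigr)'=c_{n-1}\sigma b,\qquad c_{n-1}R\ge\frac{\delta_n}{2K\eps},
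\]
and therefore
\begin{equation}\label{eq:exit2}
r_{n-1}(t_n)\ge\frac{c_{n-1}R}{13}-o(\delta_n)\ge\frac{c_{n-1}R}{14}\ge\frac{20\,\delta_n}K .
\end{equation}
The lower modes receive much less. By \eqref{eq:modes} and \eqref{eq:R},
\begin{equation}\label{eq:exit3}
L_{n-1}(t_n)\le o(\delta_n)+\frac{4c_{n-1}}K(2+o(1))R\le\frac{9c_{n-1}R}K\le\tfrac12\eps^2r_{n-1}(t_n).
\end{equation}

\medskip\noindent\textbf{Step 5: The transition.}
Consider the times in $[t_n,s_{n-1}]$ up to which $\sum_mr_m<2\delta_n$ and $r_n,r_{n-1}>\delta_n/K$. Since $b'$ has the sign of $-Y$, the bound $|b|\le2\delta_n$ persists. By \eqref{eq:lin}, $b'=O(\omega_n\delta_n)$. We use the first bound in \eqref{eq:modes} for $m\le n$ and the second one for $m>n$. The changes of all $r_m$ then add up to
\[
O\Bigl(\frac{c_n}{\omega_{n-1}}+\frac{c_{n+1}\omega_n}{\omega_{n+1}}\Bigr)\delta_n=o(\delta_n).
\]
So these conditions hold up to $s_{n-1}$. In view of \eqref{eq:exit1}--\eqref{eq:exit3}, we obtain \eqref{eq:entry} with $n-1$ in place of $n$. This completes the induction.

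\medskip\noindent\textbf{Step 6: The limit $N\to\infty$.}
By \eqref{eq:time} and \eqref{eq:cn}, the total time $T_N=t_{n_0}$ is at most $1$ if $n_0$ is large. This is where the failure of the Osgood condition enters. We also have $b(0)=0$ and $|b'|\le1$.

The control $a$ is $C^2$ on $[0,T_N]$. Consider the block $[t_{n+1},t_n]$, where $t_{N+1}=0$. For each index $j\in\{n,n+1\}$ whose feedback is in use, $b/r_j=O(1)$ and $b'/r_j=O(\omega_{n+1})$. Hence $\theta_j'=O(\omega_j)$ and $\theta_j''=O(c_j\omega_{n+1})$, so that
\[
\frac1{C\omega_{n+1}}\le a\le\frac C{\omega_n},\qquad|a'|\le C,\qquad|a''|\le C\omega_{n+1}.
\]
From $q=\Phi(a^\beta)$ and $(f\circ q)'=aq'$ we infer
\[
|q|+|(f\circ q)'|\le C\omega_n^{-\beta},\qquad|q'|+|(f\circ q)''|\le C\omega_{n+1}=C\omega_n^K .
\]
With $\alpha=\beta/(2\beta+2K)$, the $C^\alpha$-norms of $q$ and $(f\circ q)'$ on the block are thus at most $C\omega_n^{-\beta/2}$. Summing over $n$, we find that they are bounded on $[0,T_N]$, uniformly in $N$. Both functions are $O(\omega_N^{-\beta})$ at $t=0$.

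Along a subsequence, $T_N\to T$ and the functions $q$, $(f\circ q)'$ and $b$, continued as constants, converge uniformly. We have $\chi_m(t)=c_m\int_0^t\ee^{\ii\omega_m(t-s)}b(s)\der s$, apart from the term $\delta_{N+1}\ee^{\ii\omega_Nt}$ for $m=N$. These integrals are $O(c_m/\omega_m)$ because $|b'|\le1$. Hence $Y$ converges to $b+\KK b$, where the limits are extended by zero to $t<0$, and \eqref{eq:ode} yields \eqref{eq:target}.

The inequality $\delta_{n_0}\le c_{n_0}\int_0^{T_N}|b|$ passes to the limit, so $T>0$ and $b\not\equiv0$. Finally, $b$ is Lipschitz, so $\KK b$ is H\"older continuous, and $g$ is H\"older continuous near $0$. Thus $b'=g(f(q)-b-\KK b)-q$ belongs to $C^\alpha$ after decreasing $\alpha$.
\end{proof}

\subsection{The two solutions}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Take $\zeta$ from Proposition~\ref{prop:medium} and extend it by $\zeta(1)$ to $z\ge1$. With $x=\int_0^z1/\zeta$ and $V=\zeta^2$ we have $V\in C^\mu$ and $\frac14\le V\le4$. Take $T,q,b$ from Proposition~\ref{prop:cascade}. Put $\rho=(f\circ q)'+\KK q$, and continue $q$ and $\rho$ as constants beyond $T$. We apply Proposition~\ref{prop:medium} to the two solutions in $X^{\alpha/2}$ given by
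\[
v\pm w=(q\pm\rho)(t\pm z)\qquad\text{and}\qquad(v,w)=(b'(t-z),-b'(t-z)).
\]
We obtain continuous solutions $(v^1,w^1)$ and $(v^*,w^*)$ of \eqref{eq:vw} on $[0,1]\times(-\infty,T]$. Their values at $z=0$ are
\[
\bigl(q,(f\circ q)'\bigr)\qquad\text{and}\qquad\bigl(b',-(b+\KK b)'\bigr),
\]
and $(v^*,w^*)$ vanishes for $t\le z$.

Since $T\le1$, we may extend $(v^*,w^*)$ by zero to $z\ge1$. We extend $(v^1,w^1)$ to $z\ge1$ by
\[
\zeta v^1\pm w^1=\pi_\pm(t\pm(z-1)),
\]
where $\pi_\pm$ are the traces of $\zeta v^1\pm w^1$ at $z=1$, continued beyond $T$ as continuous functions with compact support. Then $(v^1,w^1)$ and $(v^2,w^2)=(v^1+v^*,w^1+w^*)$ are continuous solutions of \eqref{eq:vw} on $[0,\infty)\times[0,T]$. They have compact support and agree at $t=0$. By \eqref{eq:target}, both satisfy $w^j(0,t)=(f(v^j(0,t)))_t$.

In the variables $(x,t)$, system \eqref{eq:vw} reads $(Vv^j)_t=w^j_x$, $w^j_t=v^j_x$. So there are $C^1$ functions $u^j$ and $P^j$, vanishing at the origin, with gradients $(u^j_t,u^j_x)=(v^j,w^j)$ and $(P^j_t,P^j_x)=(w^j,Vv^j)$. We have $P^j(0,t)=f(v^j(0,t))$. By Lemma~\ref{lem:reform}, $u^1$ and $u^2$ are weak solutions on $[0,T]$. They have the same data, and $u^2(0,\cdot)-u^1(0,\cdot)=b\not\equiv0$.

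Mollifying in time as in Lemma~\ref{lem:char}, we see that $\frac12\int(V(v^j)^2+(w^j)^2)\der x$ has the derivative $-(v^jw^j)(0,t)=-\frac{\mathrm d}{\mathrm dt}\Psi(P^j(0,t))$. So both solutions conserve energy on $[0,T]$. Theorem~\ref{thm:main}(a) continues them to global weak solutions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Part (a) follows from Theorems~\ref{thm:main}(b) and~\ref{thm:non}. In (b), if $f'$ has no zero, then \eqref{A4} holds. If $f'(s_0)=0$, then $f(s_0+\cdot)-f(s_0)$ satisfies \eqref{A5} with an odd integer $p\ge3$. Adding $s_0t$ to the two solutions that Theorem~\ref{thm:non} provides for this nonlinearity gives two solutions for $f$ with the same data.
\end{proof}

\appendix
\section{Adding one oscillator}\label{app}

The following lemma is a time-domain form of the double commutation method \cite{GT,BEKT}. We verify it directly.

\begin{lemma}\label{lem:darboux}
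Let $\zeta\in C^\infty([0,1])$ be positive and $\omega,c>0$. Define $\phi,\psi,A,B$ by
\begin{gather*}
\phi'=-\omega\zeta\psi,\qquad\psi'=\omega\phi/\zeta,\qquad\phi(0)=1,\quad\psi(0)=0,\\
A=1+c\int_0^z\phi^2/\zeta,\qquad B=1+c\int_0^z\zeta\psi^2 .
\end{gather*}
Then $A-B=c\phi\psi/\omega$. For a solution $(v,w)\in X^\alpha$ of \eqref{eq:vw}, define real functions $I,J,\tilde v,\tilde w$ by
\[
I-\ii J=\int_{-\infty}^t\ee^{\ii\omega(t-s)}(\phi v-\ii\psi w)(z,s)\der s,\qquad\tilde v=\frac{Bv-c\psi J}A,\qquad\tilde w=\frac{Aw-c\phi I}B .
\]
Then $(\tilde v,\tilde w)$ solves \eqref{eq:vw} with the coefficient $\tilde\zeta=\zeta A^2/B^2$, and at $z=0$ we have
\[
\tilde v=v,\qquad\tilde w=w-c\int_{-\infty}^t\cos(\omega(t-s))\,v(0,s)\der s .
\]
\end{lemma}

\begin{proof}
The formula for $A-B$ follows by differentiation, and the boundary values are immediate. For the rest we may assume that $(v,w)$ is smooth, by one-sided mollification in $t$. By definition,
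\[
I_t=\phi v+\omega J,\qquad J_t=\psi w-\omega I .
\]
The functions $D_1=I_z-\phi w/\zeta$ and $D_2=J_z-\zeta\psi v$ satisfy $\partial_tD_1=\omega D_2$ and $\partial_tD_2=-\omega D_1$, and they vanish for $t\le-1$. So they vanish identically. It follows that
\[
(B\tilde w)_z=\zeta(Av_t+c\omega\psi I),\qquad(A\tilde v)_z=(Bw_t-c\omega\phi J)/\zeta .
\]
Using $\omega A=\omega B+c\phi\psi$, we conclude that
\begin{align*}
B^2\tilde w_z&=\zeta\bigl[ABv_t-c\psi^2Aw+c\psi I(\omega B+c\phi\psi)\bigr]=\zeta A(Bv_t-c\psi J_t)=\zeta A^2\tilde v_t,\\
\zeta A^2\tilde v_z&=ABw_t-c\phi^2Bv-c\phi J(\omega A-c\phi\psi)=B(Aw_t-c\phi I_t)=B^2\tilde w_t .\qedhere
\end{align*}
\end{proof}

\end{document}
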